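# Exact limits of selective two-photon absorption with entangled and separable photons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much entanglement can contribute when a photon pair is to excite one of several overlapping levels. For distinct Lorentzian lines, a separable pair already achieves perfect selectivity, so the benefit of entanglement lies in the yield. We solve the selective optimization over all separable states exactly when there are at most three final states or a single intermediate state. The solution rests on a convexity property that can fail for four final or two intermediate states. In the solved cases, the quantum advantage is bounded in terms of linewidth ratios and numbers of levels, whatever the level spacings and dipoles. It saturates for two broadening lines, at 1.63 if they share their excitation pathways, and grows linearly with the number of coalescing lines. With four final states, it can instead grow as the squared ratio of linewidth to splitting.

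## I. INTRODUCTION

Entangled photons combine a sharp sum frequency with tightly correlated arrival times, which makes them attractive for nonlinear spectroscopy [1]. The gain they offer in two-photon absorption is nevertheless limited [2], and shaped laser pulses can already switch a two-photon transition off by interference [3]. A fair assessment of entanglement must therefore compare the best entangled state with the best separable one.

For a single final state this comparison is settled. The optimal pair is the conjugate of the matter response function, and the optimal separable pair is its leading Schmidt component [4,5]. Recent work treats the three-level atom nonperturbatively and optimizes experimentally accessible pulse families [6,7].

Less is known when the target overlaps with other levels. Carnio, Buchleitner and Schlawin [8] maximized the target population minus all competing populations over entangled states. As the separable reference they used the leading Schmidt component of that solution. In a cavity polariton model they found a selectivity that decays with the linewidth, and they concluded that entanglement becomes more valuable as the lines broaden. Later studies optimized the spectral phase of down-converted pairs numerically [9], analyzed vibronic selectivity for given families of states [10], and derived separable bounds for polarization entanglement [11]. To our knowledge, the selective objective has not been maximized over all separable temporal states. This problem is not manifestly convex, and without its solution the quantum advantage is undetermined.

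In this paper, we solve it for two classes of ladders and find where the solution ceases to hold. We also show that the loss of selectivity reported in Ref. [8] can be avoided altogether, even without entanglement.

Section II states the model. Section III derives the separable optimum, the attainability of perfect selectivity, and bounds on the quantum advantage. Section IV applies these results to two, to many, and to four overlapping lines, and Sec. V concludes.

## II. THEORETICAL FRAMEWORK

We adopt the model of Ref. [8]. Two beams carry one photon each. They couple identically, in second-order perturbation theory, to a ladder with a ground state $g$, $n_e$ intermediate states $e_j$ and $n_f$ final states $f_k$. Frequencies, linewidths and dipole matrix elements enter through

$$\alpha_j=\gamma_{e_j}+i\omega_{e_j},\qquad \beta_k=\gamma_{f_k}+i\omega_{f_k},\qquad c_{kj}=\mu_{ge_j}\mu_{e_jf_k}.$$

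All linewidths are positive. We take the $\alpha_j$ distinct, since equal ones can be merged, and assume that every final state has some $c_{kj}\neq0$.

Let $s_1,s_2\ge0$ be the times by which the photons precede the moment of observation, and put $u=\min(s_1,s_2)$ and $\tau=|s_1-s_2|$. Up to a common constant, a wave function $\Phi$ creates the populations $p_k=|A_k|^2$, where

$$A_k[\Phi]=\iint T_k\,\Phi\,ds_1ds_2,\qquad T_k=e^{-\beta_ku}\sum_jc_{kj}e^{-\alpha_j\tau}.\tag{1}$$

The Fourier transform of $T_k$ is the response function of Ref. [8]. Measuring each population in its own unit, as is done there, only rescales the $c_{kj}$. Photons may also arrive too late to be absorbed, so we allow $\|\Phi\|\le1$.

The kernels have the overlaps

$$G_{kl}=\iint T_kT_l^*=\frac{2}{\beta_k+\beta_l^*}\sum_{j,m}\frac{c_{kj}c_{lm}^*}{\alpha_j+\alpha_m^*},\qquad \mathcal N_k=G_{kk}.\tag{2}$$

We also regard a kernel as a compact operator on $L^2(0,\infty)$, with Hilbert–Schmidt norm $\|T\|_2$ and largest singular value $\|T\|_{\rm op}$. A kernel $T=F(u)e^{-\alpha\tau}$ acts as

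$$(T\phi)(s)=F(s)(R\phi)(s)+\int_0^se^{-\alpha(s-t)}F(t)\phi(t)\,dt,\qquad (R\phi)(s)=\int_s^\infty e^{-\alpha(t-s)}\phi(t)\,dt.\tag{3}$$

With $f_1$ as the target, the objective is

$$J_w=p_1-w\sum_{k\ge2}p_k,\qquad w>0.\tag{4}$$

Reference [8] treats $w=1$. By $w=\infty$ we mean the yield $p_1$ under *perfect selectivity*, that is, with $p_k=0$ for all $k\ge2$.

We denote the maxima over all states and over separable states by $J_w^{\rm ent}$ and $J_w^{\rm sep}$. Their ratio $E_w=J_w^{\rm ent}/J_w^{\rm sep}$ is the *quantum advantage*. Populations are nonnegative and linear in the density operator, so mixed states improve neither maximum. For $J_w^{\rm sep}$ it suffices to consider products $\phi\otimes\psi$.

## III. OPTIMIZATION PROCEDURE

### A. Single final state

Let $\mathcal R_{\rm ent}$ be the set of amplitude vectors $\mathbf A=(A_1,\dots,A_{n_f})$ reachable with $\|\Phi\|\le1$. Let $\mathcal R_{\rm prod}$ be the set reachable by products with $\|\phi\|,\|\psi\|\le1$. Both sets are invariant under multiplication by complex numbers of modulus at most one. Both are compact, because unit balls are weakly compact and the $T_k$ are compact operators.

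A fixed superposition of final states has the amplitude $\mathbf x\cdot\mathbf A=\sum_kx_kA_k$ and the kernel $T_{\mathbf x}=\sum_kx_kT_k$. The single-state solution of Refs. [4,5] reads

$$\max_{\mathcal R_{\rm ent}}|\mathbf x\cdot\mathbf A|=\|T_{\mathbf x}\|_2,\qquad \max_{\mathcal R_{\rm prod}}|\mathbf x\cdot\mathbf A|=\|T_{\mathbf x}\|_{\rm op}.\tag{5}$$

This determines the ellipsoid $\mathcal R_{\rm ent}$ completely. Of $\mathcal R_{\rm prod}$ it determines only the convex hull.

### B. Multiple final states

We first optimize over any compact, convex, phase-invariant set $\mathcal K$ of amplitudes. Write $\mathbf A=(A_1,\mathbf A')$ and $N(\mathbf x)=\max_{\mathcal K}|\mathbf x\cdot\mathbf A|$. Then

$$\max_{\mathcal K}J_w=\inf_{|\mathbf y|^2<w}\frac{N(1,\mathbf y)^2}{1-|\mathbf y|^2/w}.\tag{6}$$

Indeed, $|A_1|\le N(1,\mathbf y)+|\mathbf y||\mathbf A'|$. By the Cauchy–Schwarz inequality, the square of the right-hand side is at most $N^2/(1-|\mathbf y|^2/w)+w|\mathbf A'|^2$. This gives "$\le$" in (6).

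Conversely, let $J'>\max_{\mathcal K}J_w$. The closed convex set

$$H=\{\mathbf A:\operatorname{Re}A_1\ge(J'+w|\mathbf A'|^2)^{1/2}\}$$

is disjoint from $\mathcal K$. Hence some $\mathbf x$ satisfies $0\le N(\mathbf x)<\inf_H\operatorname{Re}\mathbf x\cdot\mathbf A$. This forces $x_1$ to be real and positive, so we may take $\mathbf x=(1,\mathbf y)$. The infimum is then positive only for $|\mathbf y|^2<w$, where it equals $[J'(1-|\mathbf y|^2/w)]^{1/2}$. This gives "$\ge$". For $w=\infty$, set $\mathbf A'=0$ throughout.

For $\mathcal K=\mathcal R_{\rm ent}$, Eq. (6) expresses $J_w^{\rm ent}$ through the Hilbert–Schmidt norm. At $w=1$ this is the problem solved in Ref. [8]. Our main result is its separable counterpart.

**Result 1.** *If $n_f\le3$ or $n_e=1$, then $\mathcal R_{\rm prod}$ is convex, and for $0<w\le\infty$*

$$J_w^{\rm sep}=\inf_{|\mathbf y|^2<w}\frac{\big\|T_1+\sum_{k\ge2}y_kT_k\big\|_{\rm op}^2}{1-|\mathbf y|^2/w}.\tag{7}$$

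*For every other ladder the right-hand side is an upper bound.*

The optimization over two arbitrary pulse shapes thus reduces to a minimization over $n_f-1$ complex numbers. The function to be minimized has convex sublevel sets.

By (5) and (6), only the convexity needs proof. Take $\mathbf A\ne0$ in the convex hull of $\mathcal R_{\rm prod}$, and choose $\mathbf x$ to maximize $|\mathbf x\cdot\mathbf A|/\|T_{\mathbf x}\|_{\rm op}$. Since $\mathcal R_{\rm prod}$ is invariant under shrinking, we may enlarge $\mathbf A$ until this maximum is one. After rescaling $\mathbf x$, we have $\mathbf x\cdot\mathbf A=\|T\|_{\rm op}=1$ for $T=T_{\mathbf x}$.

Write $\mathbf A$ as a convex combination of amplitudes of products. Each of these products must satisfy $\iint T\,\phi\otimes\psi=1$. Equality in the Cauchy–Schwarz inequality and the symmetry of $T$ then give

$$T\phi=\psi^*,\qquad T\psi=\phi^*,\qquad \|\phi\|=\|\psi\|=1.$$

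Now consider the *real* vector space $W=\{v:Tv=v^*\}$. It is finite dimensional because $T$ is compact. For $v,\tilde v\in W$, the symmetry of $T$ gives $\int\tilde v\,v^*=\int v\,\tilde v^*$, so the scalar product is real on $W$.

The functions $v=(\phi+\psi)/2$ and $\tilde v=(\phi-\psi)/2i$ belong to $W$. For any two elements of $W$, moreover,

$$\mathbf A[(v+i\tilde v)\otimes(v-i\tilde v)]=\mathbf A[v\otimes v+\tilde v\otimes\tilde v],\qquad \|v\pm i\tilde v\|^2=\|v\|^2+\|\tilde v\|^2.\tag{8}$$

The first identity holds because every $T_k$ is symmetric.

Fix an orthonormal basis $\{\chi_a\}$ of $W$, and identify a real symmetric matrix $Z$ with $\sum Z_{ab}\chi_a\otimes\chi_b$. Then $\mathbf x\cdot\mathbf A[Z]=\operatorname{tr}Z$. By (8), our vector equals $\mathbf A[X]$ for some positive semidefinite $X$ of unit trace. Reading (8) backwards, it lies in $\mathcal R_{\rm prod}$ as soon as $X$ can be chosen of rank at most two. We show this in each case.

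*At most three final states.* Choose such an $X$ of minimal rank $r$. The real symmetric matrices $Z$ supported on its range form a space of dimension $r(r+1)/2$. Their images $\mathbf A[Z]$ obey $\operatorname{Im}\mathbf x\cdot\mathbf A[Z]=0$, so they span at most $2n_f-1\le5$ real dimensions.

If $r\ge3$, some $Z\neq0$ therefore has $\mathbf A[Z]=0$. This $Z$ is traceless and has a negative eigenvalue. For a suitable $t>0$, the matrix $X+tZ$ is positive semidefinite, has the same amplitudes and trace, and has smaller rank. This contradiction shows that $r\le2$.

*One intermediate state.* Here $T=F(u)e^{-\alpha\tau}$. For $v\in W$, let $a=Rv$ and let $b$ be the second term of $Tv$ in (3). Then

$$v=(Fa+b)^*,\qquad a'=\alpha a-v,\qquad b'=Fv-\alpha b,\qquad b(0)=0.$$

This is a real-linear system of differential equations for $(a,b)$ with continuous coefficients. Its solution is fixed by the single complex number $a(0)$. Hence $\dim W\le2$, which completes the proof.

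The argument also provides a test for larger ladders. Suppose that the infimum in (7) is attained, and that the largest singular value of the minimizing kernel is at most doubly degenerate. The maximizer of $J_w$ over the convex hull then saturates $|\mathbf x\cdot\mathbf A|\le\|T_{\mathbf x}\|_{\rm op}$ at $\mathbf x=(1,\mathbf y)$, and $\dim W\le2$. Equation (7) is then exact.

Several ingredients have precedents. For two matrices and $w=\infty$, Eq. (7) is the theorem of Bhatia and Šemrl [12]. The rank reduction is that of Barvinok and Pataki [13], and the exchange symmetry of the photons lets it reach a third final state. The case $n_e=1$ is closely related to the factorization theorem for weak products of complete Pick spaces [14], where the pairing (8) also appears. The proof above does not use that theory.

### C. Selectivity

For entangled light, Eq. (6) shows that $J_\infty^{\rm ent}$ is the squared Hilbert–Schmidt distance of $T_1$ from the span of the other kernels. For linearly independent kernels, it equals $1/(G^{-1})_{11}$.

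We use the classical distance formula for exponentials with distinct exponents [15],

$$\min_{\mathbf y}\int_0^\infty\Big|e^{-\beta_1u}+\sum_{k\ge2}y_ke^{-\beta_ku}\Big|^2du=\frac{1}{2\gamma_{f_1}}\prod_{k\ge2}\left|\frac{\beta_1-\beta_k}{\beta_1+\beta_k^*}\right|^2.\tag{9}$$

Applying it at each fixed $\tau$ gives

$$J_\infty^{\rm ent}\ge\mathcal N_1\prod_{k\ge2}\left|\frac{\beta_1-\beta_k}{\beta_1+\beta_k^*}\right|^2,\tag{10}$$

with equality for $n_e=1$ and distinct $\beta_k$. Contrary to a remark in Ref. [8], overlapping response functions thus do not prevent the competing populations from vanishing exactly. Entanglement is not needed for this either.

**Result 2.** *Let $n_e$ and $n_f$ be arbitrary.*

*(a) If $\beta_1\ne\beta_k$ for all $k\ge2$, then $J_\infty^{\rm sep}>0$.*

*(b) If $\beta_k\ne\alpha_j+\alpha_l$ for all $j,k,l$, then for every $\Phi$ there is a square-integrable $\phi$, not necessarily normalized, with $\mathbf A[\phi\otimes\phi]=\mathbf A[\Phi]$.*

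A weak laser pulse of shape $\phi$ creates amplitudes proportional to $\mathbf A[\phi\otimes\phi]$. Under the anharmonicity condition in (b), a single classical pulse therefore prepares every superposition of final states that an entangled pair can prepare.

For (a), choose $j_0$ with $c_{1j_0}\ne0$, and any time $s_0>0$. Distinct exponentials are linearly independent on every interval. There is thus a $\phi$ supported on $s>s_0$ with $\int\phi\,e^{-\alpha_js}ds=\delta_{jj_0}$. For $\psi$ supported on $[0,s_0]$,

$$A_k[\phi\otimes\psi]=c_{kj_0}\int_0^{s_0}\psi(s)\,e^{-(\beta_k-\alpha_{j_0})s}ds.$$

By the same independence, we can make this integral nonzero for $k=1$ and zero for all other $k$. Normalizing the two photons proves (a).

For (b), we first show that every nonzero $T_{\mathbf x}$ has infinite rank. Write $T_{\mathbf x}=\sum_{\beta,j}C_{\beta j}e^{-\beta u-\alpha_j\tau}$, where $\beta$ runs over the distinct $\beta_k$. For large $\kappa>0$, Eq. (3) maps $e^{-\kappa s}$ to a combination of the $e^{-\alpha_js}$ plus

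$$\sum_\beta e^{-(\beta+\kappa)s}\sum_jC_{\beta j}\left[\frac1{\kappa+\alpha_j}-\frac1{\kappa+\beta-\alpha_j}\right].$$

By hypothesis, the poles at $\kappa=-\alpha_j$ cannot cancel. For some $\beta$, the inner sum is therefore a nonzero rational function of $\kappa$. Along a rapidly increasing sequence of $\kappa$, each image contains an exponential absent from all earlier ones. Hence the rank is infinite.

Next, suppose that $\phi_1,\dots,\phi_m$ satisfy $\mathbf A[\phi_a\otimes\phi_b]=0$ for $a\ne b$, and that the vectors $\mathbf A[\phi_a\otimes\phi_a]$ are linearly independent. We start from $m=0$. If these vectors do not yet span all amplitudes $\mathbf A[\Phi]$, they are annihilated by some $\mathbf x$ with $T_{\mathbf x}\ne0$.

The subspace $U=\{\phi:\mathbf A[\phi\otimes\phi_a]=0\text{ for all }a\}$ is closed and has finite codimension. If $\mathbf x\cdot\mathbf A[\phi\otimes\phi]$ vanished on $U$, then by polarization $T_{\mathbf x}$ would vanish as a bilinear form on $U\times U$. It would then have finite rank. So $U$ contains an admissible $\phi_{m+1}$.

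After at most $n_f$ steps the vectors span all amplitudes. For $\phi=\sum_a\zeta_a\phi_a$ we have $\mathbf A[\phi\otimes\phi]=\sum_a\zeta_a^2\mathbf A[\phi_a\otimes\phi_a]$. The $\zeta_a^2$ are arbitrary complex numbers, which proves (b).

### D. Quantum advantage

It remains to compare yields. Define

$$\Gamma=\sum_j\gamma_{e_j},\qquad D=\sum_k\frac2{\gamma_{f_k}},\qquad D_1=\frac1{2\gamma_{f_1}}+\sum_{k\ge2}\frac2{|\beta_1+\beta_k^*|}.$$

**Result 3.** *For all frequencies, dipoles and weights $w$ for which $J_w^{\rm ent}>0$,*

$$E_w\le2\mathrm e\,n_e(1+2\Gamma D)\qquad\text{if }n_f\le3,\tag{11}$$

$$E_w\le\mathrm e\,(1+\gamma_eD)\qquad\text{if }n_e=1,\tag{12}$$

*where $\mathrm e$ is Euler's number. For $w=\infty$ and distinct $\beta_k$, one may replace $D$ by $D_1$ in (12).*

In particular, these bounds are unchanged when all lines broaden in proportion. By (6) and (7), it suffices to bound $\|T\|_2^2/\|T\|_{\rm op}^2$ for every $T=T_{\mathbf x}$.

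We need two standard inequalities (cf. Ref. [15]). For $F$ in the span of the $e^{-\beta_ku}$, and $h$ in the span of the $e^{-\alpha_j\tau}$,

$$\int_0^\infty u|F|^2du\le D\|F\|^2,\qquad \int_t^\infty|h|^2d\tau\ge e^{-2\Gamma t}\|h\|^2.\tag{13}$$

For the first, write $\hat F(\omega)=\int Fe^{i\omega u}du=e^{i\theta(\omega)}\hat F_-(\omega)$, where $e^{i\theta}=\prod_k(\beta_k^*+i\omega)/(\beta_k-i\omega)$. All poles of $\hat F_-$ lie in the upper half plane, so $F_-$ is supported on $u<0$. Since $u$ acts as $-i\partial_\omega$,

$$\int u|F|^2=\int u|F_-|^2+\int\theta'|\hat F|^2\frac{d\omega}{2\pi}\le\|F\|^2\max\theta'.$$

Finally, $\theta'=\sum_k2\gamma_{f_k}/|\beta_k-i\omega|^2\le D$.

For the second, let $M$ denote $d/d\tau$ on the span of the $e^{-\alpha_j\tau}$. Then $|h(0)|^2=-\langle h,(M+M^\dagger)h\rangle$. The operator $-(M+M^\dagger)$ is thus positive semidefinite with trace $2\Gamma$, so $|h(0)|^2\le2\Gamma\|h\|^2$. Applied to the translates of $h$, this gives $-\partial_t\int_t^\infty|h|^2\le2\Gamma\int_t^\infty|h|^2$, which we integrate.

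To prove (11), normalize $\|T\|_2^2=2$. Then $\rho(u)=\int|T|^2d\tau$ is a probability density, and by (13) its mean is at most $D$. The block $s_1<s_0<s_2$ of $T$ has rank at most $n_e$. Comparing its two norms and using (13) again,

$$n_e\|T\|_{\rm op}^2\ge\int_0^{s_0}du\int_{s_0-u}^\infty d\tau\,|T|^2\ge\int_0^{s_0}e^{-2\Gamma(s_0-u)}\rho(u)\,du.$$

We average over $s_0$ with the density $e^{-s_0/D}/D$ and apply Jensen's inequality:

$$n_e\|T\|_{\rm op}^2\ge\frac{\int\rho(u)\,e^{-u/D}du}{1+2\Gamma D}\ge\frac1{\mathrm e\,(1+2\Gamma D)}.$$

This is (11).

To prove (12), write $T=F(u)e^{-\alpha\tau}$, so that $\|T\|_2^2=\|F\|^2/\gamma_e$. Take the trial photon $\phi=e^{-(\kappa-i\omega_e)s}$ with $\kappa>0$. By (3), $T\phi$ is obtained from $F\phi$ by the Fourier multiplier $(\gamma_e+\kappa)^{-1}+(\alpha-i\omega)^{-1}$. Its real part is at least $(\gamma_e+\kappa)^{-1}$, whence

$$\|T\|_{\rm op}^2\ge\frac{2\kappa}{(\gamma_e+\kappa)^2}\,\|Fe^{-\kappa u}\|^2.\tag{14}$$

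Jensen's inequality and (13) give $\|Fe^{-\kappa u}\|^2\ge e^{-2\kappa D}\|F\|^2$. With $\kappa=\eta\gamma_e$ and $\eta=1/(1+2\gamma_eD)$, we find

$$\frac{\|T\|_2^2}{\|T\|_{\rm op}^2}\le\frac{(1+\eta)^2}{2\eta}e^{1-\eta}\le\mathrm e\,\frac{1+\eta}{2\eta}=\mathrm e\,(1+\gamma_eD).$$

For $w=\infty$, we instead minimize the right-hand side of (14) over $\mathbf y$, using (9) with every $\beta_k$ shifted by $\kappa$. The shift divides (9) by

$$\Big(1+\frac\kappa{\gamma_{f_1}}\Big)\prod_{k\ge2}\Big|1+\frac{2\kappa}{\beta_1+\beta_k^*}\Big|^2\le e^{2\kappa D_1}.$$

The same choice of $\kappa$, with $D_1$ in place of $D$, completes the proof.

## IV. APPLICATION TO NEAR-DEGENERATE MANIFOLDS

### A. Two overlapping lines

The polariton model of Ref. [8] has three intermediate and four final states, with $\gamma_f=2\gamma_e$. Its selectivity $S$ is the population contrast between the two central final states. The final frequencies are distinct, so Result 2(a) gives $S=1$ with a separable pair at every linewidth. The two outer states remain empty as well.

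For comparison, Ref. [8] reports $S\approx0.25$ at $\gamma_f=0.05\,\omega_0$, where $\omega_0$ is the cavity frequency. Its tabulated detunings from the target are $0.39$, $0.03$ and $0.40$ in units of $\omega_0$. With these rounded values, Eq. (10) guarantees an entangled yield of about $0.07$ times the unconstrained maximum at $S=1$.

We now keep only two final states, labelled $f_1$ and $f_2$, and any number of intermediate states. As in Ref. [8], all lines broaden together with $\gamma_f=2\gamma_e$. We assume real dipoles with $\sum_jc_{kj}\ne0$, and normalize these two sums to one. Define

$$\Delta=\omega_{f_1}-\omega_{f_2}\ne0,\qquad \delta=\sum_j(c_{1j}-c_{2j})\,\omega_{e_j}.$$

The parameter $\delta$ vanishes when both lines are reached through the same superposition of intermediate states.

Measure time in units of $1/\gamma_e$ and let $\gamma_e\to\infty$. In Hilbert–Schmidt norm,

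$$T_2\to P=e^{-s_1-s_2},\qquad i\gamma_e(T_1-T_2)\to K=(\Delta u+\delta\tau)\,e^{-s_1-s_2}.$$

The advantage $E_\infty$ is a ratio of two squared distances from the span of $T_2$. It therefore converges to the advantage for the target $K$ and the competitor $P$. Result 1 also applies to this pair, since its proof for $n_f\le3$ uses only the compactness and symmetry of the kernels.

Under the weight $P^2=e^{-4u-2\tau}$, the variables $u$ and $\tau$ are independent, with variances $1/16$ and $1/4$. Since $\|P\|_2^2=1/4$,

$$J_\infty^{\rm ent}=\min_y\|K+yP\|_2^2=\frac{\Delta^2+4\delta^2}{64}.$$

A product state is dark for $P$ exactly when one of its photons, say $\phi$, obeys $\int e^{-s}\phi\,ds=0$. The best second photon then gives the yield $\|K\phi\|^2/\|\phi\|^2$. Put

$$q(s)=-\int_0^\infty\min(s,t)\,e^{-t}\phi(t)\,dt.$$

Then $q''=e^{-s}\phi$ and $q(0)=q'(0)=0$. Using $\tau=s_1+s_2-2u$, we obtain $K\phi=-e^{-s}[(\Delta-2\delta)q(s)+\delta\,q(\infty)]$.

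Now regard $q$ as a radial function of $r=e^{-s}$ on the unit disk. Then $\phi=r\nabla^2q$, and

$$J_\infty^{\rm sep}=\max_q\frac{\int_0^1|(\Delta-2\delta)\,q+\delta\,q|_{r=0}|^2\,r\,dr}{\int_0^1|\nabla^2q|^2\,r\,dr},\qquad q=\partial_rq=0\ \text{ at }r=1.\tag{15}$$

For $\delta=0$, this is the variational problem for the fundamental mode of a clamped circular plate [16]. Its maximum is $\Delta^2/\nu^4$. Here $\nu=3.1962\ldots$ is the first positive root of $\mathrm J_0\mathrm I_1+\mathrm I_0\mathrm J_1=0$, where $\mathrm J_n$ and $\mathrm I_n$ are the ordinary and modified Bessel functions. Thus

$$\lim_{\gamma_e\to\infty}E_\infty=\frac{\nu^4}{64}\approx1.63.\tag{16}$$

The two optimal photons are $r\nabla^2q$ and $rq$, that is,

$$\phi,\psi\ \propto\ e^{-s}\left[\frac{\mathrm J_0(\nu e^{-s})}{\mathrm J_0(\nu)}\pm\frac{\mathrm I_0(\nu e^{-s})}{\mathrm I_0(\nu)}\right].$$

For general $\delta$, the trial function $q=(1-r^2)^2$ in (15) gives $J_\infty^{\rm sep}\ge(3\Delta^2-2\Delta\delta+7\delta^2)/320$. Therefore

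$$\lim_{\gamma_e\to\infty}E_\infty\le\frac{5(\Delta^2+4\delta^2)}{3\Delta^2-2\Delta\delta+7\delta^2}<3.2.\tag{17}$$

The last step holds because $4.6\Delta^2-6.4\Delta\delta+2.4\delta^2$ is positive definite. The table of Ref. [8] gives $\delta/\Delta\approx-0.4$ for its central pair, and the bound is then about $1.7$. The advantage in discriminating two lines thus saturates at a modest value.

### B. Many overlapping lines

Consider one intermediate state and $n_f=m+1\ge2$ distinct lines of equal width $\gamma_f$. Let their frequencies merge to a common value $\omega_f$. We show that

$$\max\left\{1,\frac{(n_f-1)\gamma_e}{8\sqrt2\,\gamma_f}\right\}\le\lim E_\infty\le\mathrm e\left(1+\frac{n_f\gamma_e}{\gamma_f}\right).\tag{18}$$

The advantage is therefore of order $1+n_f\gamma_e/\gamma_f$, and (12) is optimal up to a constant factor.

The upper bound follows from Result 3, since $D_1\le n_f/\gamma_f$.

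For the lower bound, replace the kernels by their divided differences in $\beta$, with the target taken last. This leaves the span of the competitors and the ratio $E_\infty$ unchanged. Up to constant factors, the new kernels converge in Hilbert–Schmidt norm to $u^le^{-\beta u-\alpha\tau}$, with $l=0,\dots,m$ and $\beta=\gamma_f+i\omega_f$. These limits are linearly independent, so both distances converge.

In the limit we therefore minimize the two norms of $F(u)e^{-\alpha\tau}$, where $F=e^{-i\omega_fu}f(\xi)$ and $\xi=2\gamma_fu$. The function $f$ is $e^{-\xi/2}$ times a polynomial of degree $m$ with a fixed leading coefficient.

Let $\ell_n=e^{-\xi/2}L_n(\xi)$ be the orthonormal Laguerre functions. Put $\ell=\ell_{m-1}$, and take the trial function $f=\xi\ell'$. It has the same leading coefficient as $(m/2)\ell_m$. In this normalization, orthogonality gives

$$J_\infty^{\rm ent}=\frac{m^2}{8\gamma_e\gamma_f}.$$

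We bound $f$ by Sonin's method [17]. The Laguerre equation reads $f'=-(m-\tfrac12-\tfrac\xi4)\ell$. The function

$$\Sigma=f^2+\xi\,(m-\tfrac12-\tfrac\xi4)\,\ell^2$$

vanishes at zero and at infinity, and satisfies $\Sigma'=\tfrac12(2m-1-\xi)\ell^2$. At the maximum of $f^2$ we have $f'=0$, and thus $f^2=\Sigma$. The Cauchy–Schwarz inequality and the three-term recurrence now yield

$$\max f^2\le\frac12\int|\Sigma'|\,d\xi\le\frac14\|(\xi-2m+1)\ell\|=\frac14\sqrt{m^2+(m-1)^2}.$$

Young's inequality gives $\|F(u)e^{-\alpha\tau}\|_{\rm op}\le2\max|f|/\gamma_e$. By (7), $J_\infty^{\rm sep}\le\sqrt2\,m/\gamma_e^2$, which proves (18).

### C. Four final states

The situation changes with a fourth final state. Take three equally spaced intermediate states, $\alpha_j=\gamma_e+i[\omega_e+(j-2)\Omega]$ with $\Omega\neq0$. Take the following final states, all of width $\gamma_f=2\gamma_e$:

| State | $\beta_k$ | $(c_{k1},c_{k2},c_{k3})$ |
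|---|---|---|
| $f_1$ | $2\alpha_2+i\epsilon$ | $(1,2,1)$ |
| $f_2$ | $2\alpha_2$ | $(1,-1,1)$ |
| $f_3$ | $2\alpha_1$ | $(1,0,0)$ |
| $f_4$ | $\alpha_1+\alpha_2$ | $(1,1,0)$ |

These are doubly excited states of three bosonic modes. The states $f_1$ and $f_2$ are orthogonal mixtures of $|101\rangle$ and $|020\rangle$, split by a weak anharmonicity $\epsilon$.

First let $\epsilon=0$. For a product state, define $a_j=\int e^{-\alpha_js}\phi\,ds$ and $b_j=\int e^{-\alpha_js}\psi\,ds$. Since $2\alpha_2=\alpha_1+\alpha_3$, Eq. (1) gives

$$A_1=a_1b_3+a_3b_1+2a_2b_2,\qquad A_2=a_1b_3+a_3b_1-a_2b_2,$$

$$A_3=a_1b_1,\qquad A_4=a_1b_2+a_2b_1.$$

Suppose that $A_2=A_3=A_4=0$. By symmetry, we may assume $a_1=0$, and then $a_2b_1=0$. Either $a_2=0$, or $b_1=0$ and $A_2=-a_2b_2$. In both cases $a_2b_2=0$, so $A_1=A_2+3a_2b_2=0$.

Thus $J_\infty^{\rm sep}=0$. The four kernels are linearly independent, however, so the right-hand side of (7) is positive. Result 1 therefore does not extend to $n_f=4$, and the hypothesis of Result 2(a) cannot be dropped.

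For $\epsilon\ne0$, the competitors are unchanged and $T_1$ is multiplied by $e^{-i\epsilon u}$. Every perfectly selective product state then satisfies

$$p_1\le\|(e^{-i\epsilon u}-1)\,T_1|_{\epsilon=0}\|_2^2\le\frac{\epsilon^2}{2\gamma_f^2}\,\mathcal N_1.$$

The overlap matrix (2), on the other hand, becomes diagonal as $\Omega\to\infty$, because $(1,2,1)\cdot(1,-1,1)=0$. Entangled light then attains perfect selectivity at the full yield $\mathcal N_1$, and

$$\liminf_{\Omega\to\infty}E_\infty\ge\frac{2\gamma_f^2}{\epsilon^2}.\tag{19}$$

No bound of the form (11) can hold for four final states. For $|\epsilon|\ll\gamma_f\ll\Omega$, the value of entanglement does increase with the linewidth, as Ref. [8] anticipated.

Finally, convexity can also fail with two intermediate states. Consider the infinite family of kernels $e^{-nu-\alpha_j\tau}$, with $n=1,2,\dots$ and $j=1,2$. Let $R_j$ be the operator $R$ of (3) for $\alpha_j$. For a product state, $f=R_1R_2\phi$ and $g=R_1R_2\psi$ are bounded and continuously differentiable.

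The amplitudes are the Laplace transforms, at the integers $n$, of $(2\alpha_j-\partial_s)P_j$. Here $P_j=(R_j\phi)(R_j\psi)$, or explicitly

$$P_1=\alpha_2^2fg-\alpha_2(fg)'+f'g',\qquad P_2=\alpha_1^2fg-\alpha_1(fg)'+f'g'.$$

By the Weierstrass approximation theorem, the amplitudes determine the bounded functions $P_1$ and $P_2$. These in turn determine $fg$ and $f'g'$, since $P_1-P_2=(\alpha_2-\alpha_1)(\alpha_1+\alpha_2-\partial_s)(fg)$. The same holds, linearly, for finite sums of products.

Now take the sum of two products that corresponds to $\sum f\otimes g=e^{-s}\otimes e^{-3s}-e^{-2s}\otimes e^{-2s}$. It has $\sum fg=0$ and $\sum f'g'=-e^{-4s}$. No single product matches it, because $fg$ has only isolated zeros where $f'g'\ne0$.

If $\mathcal R_{\rm prod}$ were convex for every finite subfamily, a fixed small multiple of this sum would be reproduced on each subfamily by a product of norm at most one. Weak limits of the two photons would reproduce all its amplitudes, which is impossible. Convexity therefore fails for $n_e=2$ and some finite $n_f$.

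## V. CONCLUSIONS

We have separated two questions in selective two-photon absorption: whether the competing levels can be kept empty, and at what yield. For distinct lines they can be kept empty without entanglement. The best separable yield is given exactly by Eq. (7) when there are at most three final states or one intermediate state.

In these cases the quantum advantage is bounded independently of the level spacings. It saturates for two broadening lines, and it is of order $1+n_f\gamma_e/\gamma_f$ for coalescing lines above one intermediate state. Four is the smallest number of final states for which the advantage can be arbitrarily large at fixed linewidths and a fixed number of levels. The example that shows this points to weakly anharmonic multimode systems as promising targets for entangled light.

These conclusions hold within the perturbative model of Ref. [8], with unrestricted pulse shaping and without pure dephasing or population transfer. The constants in Eqs. (11), (12) and (18) are not claimed to be optimal. For $n_f\ge4$ and $n_e\ge2$, Eq. (7) is in general only an upper bound, which is exact when the degeneracy test of Sec. III B is met. The separable optimum outside that case remains open.
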